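\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title[The hard wall probability to surface order]{Entropic repulsion in $|\nabla\phi|^p$ surfaces:\\ the hard wall probability to surface order}
\author{Claude}
\date{Autonomous unpublished manuscript}

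\begin{document}

\begin{abstract}
We study the probability that the $(2+1)$-dimensional integer-valued surface with potential $\beta|\nabla\phi|^p$ is nonnegative in a square of side $2L+1$. Caputo, Martinelli and Toninelli found the leading term of its logarithm for large $\beta$. We determine the logarithm up to $o(L)$. In infinite volume it is an explicit sum over the levels, involving only the Wulff shape and the law of one height. Zero boundary conditions add a constant multiple of $L$. The result holds for all $p\in[1,\infty]$ at low temperature and, for $p\in[1,2]$, in the entire localized phase.
\end{abstract}

\maketitle

\section{Introduction}

For $p\in[1,\infty)$ and $\beta>0$ let $V(k)=\beta|k|^p$. For $p=\infty$ let $V(0)=0$, $V(\pm1)=\beta$ and $V=\infty$ otherwise. The generalized SOS model in a finite set $\La\subset\Z^2$ gives to a function $\phi:\Z^2\to\Z$, equal to $\eta$ outside $\La$, the probability
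\[
\bP^\eta_\La(\phi)=\frac1{Z^\eta_\La}\exp\Big[-\sum_{xy}V(\phi_x-\phi_y)\Big].
\]
The sum runs over the bonds with an endpoint in $\La$, and we omit $\eta$ when it is zero. The cases $p=1,2,\infty$ are the SOS, Discrete Gaussian and restricted SOS models. Put $Q_L=[-L,L]^2$ and $\La_L=Q_L\cap\Z^2$.

We call the model \emph{rigid} if $\bE_\La|\phi_x|$ is bounded uniformly over squares $\La$ and sites $x$, if $\bP_\La$ has a limit $\bP$ as the square $\La$ exhausts $\Z^2$ in any way, and if $\bE[\phi_0\phi_x]$ decays exponentially in $|x|$. Rigidity is known in two regimes.
\begin{enumerate}
\item[(A)] For every $p\in[1,\infty]$ and all large $\beta$, by the Peierls argument; see \cite{BW,LMS,CMT2}.
\item[(B)] For $p\in[1,2]$ and every $\beta$ at which the model is localized, meaning $\sup_L\bE_{\La_L}[\phi_0^2]<\infty$. Indeed the variance then increases with $\La$ \cite{LO}, and the sharpness theorem of Lammers \cite{L} states that $\bP_\La$ converges and that the covariance of the limit decays exponentially.
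\end{enumerate}

Write $\lambda_h=\bP(\phi_0=h)$ and $q_h=\bP(\phi_0\ge h)$. A floor at zero pushes the surface upwards \cite{BEF}, and for large $\beta$ it settles within $O(1)$ of
\[
H_p(L)=\max\{h:\ q_h\ge5\beta/L\};
\]
see \cite{CLMST,LMS}, and \cite{CL1,CL2} for the fine structure of the top level lines. Caputo, Martinelli and Toninelli proved, in \cite{CMT1} for $p=1$ and in \cite{CMT2} for all $p$, that for large $\beta$
\begin{equation}\label{old}
-\log\bP_{\La_L}(\phi\ge0\text{ on }\La_L)=(1+o(1))\,8\beta\tau_{p,\beta}\,L\,H_p(L),
\end{equation}
and likewise for $\bP$. Here $\tau_{p,\beta}$ is the step free energy at zero tilt. To our knowledge this is the best available estimate. For the continuous Gaussian field the order of the second term was found recently in \cite{FLW}.

Let $\sigma(v)$ be the free energy per site at slope $v$, normalized by $\sigma(0)=0$ (Section \ref{s:st}). The \emph{step free energy} and the \emph{Wulff shape} are
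\[
\tau(v)=\lim_{t\downarrow0}\sigma(tv)/t,\qquad \cW=\{\xi\in\R^2:\ \xi\cdot v\le\tau(v)\text{ for all }v\}.
\]
With $\tau_0=\tau(e_1)$ and $x_*=2\tau_0+\sqrt{|\cW|}$, define
\begin{equation}\label{J}
J(x)=\begin{cases}x,&0\le x\le x_*,\\ 4\tau_0-(4\tau_0^2-|\cW|)/x,&x\ge x_*.\end{cases}
\end{equation}

\begin{maintheorem}\label{main}
Let $p\in[1,\infty]$ and suppose that the model is rigid. Then $\tau_0>0$ and, as $L\to\infty$,
\begin{equation}\label{m1}
-\log\bP(\phi\ge0\text{ on }\La_L)=2L\sum_{h\ge1}J(2L\lambda_h)+o(L).
\end{equation}
If moreover $p\le2$ or $\beta\ge\frac12\log2$, there is a constant $\kappa=\kappa(p,\beta)\in[0,\infty)$ such that
\begin{equation}\label{m2}
-\log\bP_{\La_L}(\phi\ge0\text{ on }\La_L)=2L\sum_{h\ge1}J(2L\lambda_h)+8\kappa L+o(L).
\end{equation}
In particular both expansions hold in the regimes {\rm(A)} and {\rm(B)}.
\end{maintheorem}

Since $\lambda_h\asymp q_h$ and $q_{h+1}\le(1-c)q_h$ (Lemma \ref{basic}), both expressions equal $8\tau_0LH_p(L)+O(L)$. Comparison with \eqref{old} shows that $\tau_0=\beta\tau_{p,\beta}$ for large $\beta$. The term $O(L)$ is not asymptotic to a multiple of $L$, because the sum in \eqref{m1} changes by $o(1)$ from $L$ to $L+1$ while $H_p(L)$ jumps infinitely often. For $p\le2$ the theorem covers every temperature at which $\bP$ exists. We leave open whether localization implies rigidity for $p>2$, and whether $\kappa>0$.

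The formula has a simple reading. A site lying below level $h$ pays $\lambda_h$, the density of downward spikes of depth exactly $h$. The $h$-th level line therefore encloses a set $A$ that minimizes its $\tau$-perimeter plus $\lambda_h|Q_L\setminus A|$, and the minimum is $2LJ(2L\lambda_h)$. This variational problem and its threshold $x_*$ are those of \cite{SS,CLMST,CL2}. The theorem says that the costs of the different levels add up with total error $o(L)$, apart from a boundary term.

The proofs in \cite{CMT1,CMT2} rest on a cluster expansion and on a monotonicity property of staircase boundary conditions, related to \cite[Appendix 1]{BEF}. We use no expansion. The lower bound on the probability comes from discrete log-concavity, as in \cite{Sh}, which takes the place of that monotonicity. The upper bound rests on a stability property: an external field that is too weak to tilt the surface cannot create even one macroscopic terrace (Theorem \ref{stab}). Its proof compares two replicas, using cluster swapping \cite{Sh}, chessboard estimates \cite{FILS}, and local phase labels in the spirit of \cite{BIV}.

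Section \ref{s:pre} collects the facts on log-concavity, surface tension and the variational problem. Section \ref{s:low} gives the lower bound. Section \ref{s:phase} constructs the local phases, Section \ref{s:stab} proves the stability property, and Section \ref{s:up} gives the upper bound. Zero boundary conditions are treated in Section \ref{s:zero}.

\section{Log-concavity, surface tension and Wulff shape}\label{s:pre}

From now on the model is rigid and $L$ is large. The constants $C,c>0$ may depend on $p$, $\beta$ and other fixed parameters. We write $|x|$ for the sup norm, $\partial A$ for the external boundary of $A\subset\Z^2$, $\mu[f]$ for an expectation and $\cH(\nu|\mu)$ for relative entropy. The \emph{mean profile} of $\nu$ is $x\mapsto\nu[\phi_x]$.

\subsection{Discrete convexity}
Since $V$ is convex, the Gibbs weight is log-supermodular, jointly in the heights and the boundary condition. This survives the addition of a linear field, pinning, and a floor $\phi\ge b$ (jointly in $b$). By the four functions theorem it also survives summation over some of the heights. We use freely the resulting FKG inequality and the monotonicity in boundary conditions, fields and floors. If $E,E'$ are increasing events depending on $\phi_X,\phi_{X'}$, then $\sum_{x\in X}\phi_x-1_E$ is increasing, which gives Newman's inequality \cite{N}
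\begin{equation}\label{newman}
0\le\Cov(1_E,1_{E'})\le\sum_{x\in X,\,y\in X'}\Cov(\phi_x,\phi_y).
\end{equation}
In particular $\bP$ is mixing. By the Markov property in symmetric squares, $\bP$ is reflection positive in every horizontal, vertical or diagonal line of sites.

A function $f:\Z^X\to\R\cup\{\infty\}$ is \emph{$L^\natural$-convex} if $(\eta,k)\mapsto f(\eta-k)$ is submodular on $\Z^X\times\Z$. By a theorem of Murota \cite[Chapter 7]{M}, its extension
\begin{equation}\label{ext}
f(m):=\int_0^1f(\lfloor m+t\rfloor)\,dt,\qquad m\in\R^X,
\end{equation}
is then convex. In particular an even $L^\natural$-convex function is minimal at $0$. The energy is unchanged when $k$ is added to all heights, those on the boundary included. Hence the functions
\[
\eta\mapsto-\log Z^\eta_\La,\qquad \eta\mapsto-\log\mu(\phi_X=\eta),\qquad b\mapsto-\log\mu(\phi\ge b)
\]
are $L^\natural$-convex for $\mu=\bP_\La$ and $\mu=\bP$, also in the presence of a linear field. Let $f$ be the second of them, and let $\nu$ have mean profile $m$. Jensen's inequality and subadditivity of the Shannon entropy give
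\begin{equation}\label{ent}
\cH(\nu|\mu)\ge f(m_X)-\sum_{x\in X}\log\big(C(1+\nu[|\phi_x|])\big).
\end{equation}

\begin{lemma}\label{basic}
Let $\mu$ be $\bP$, or $\bP_\La$ for a square $\La$.
\begin{enumerate}
\item[(a)] $\mu(\phi_X=0)\ge e^{-C|X|}$ and $\mu(|\phi_x|\ge h)\le Ce^{-ch}$. For $h\ge1$, $\lambda_h$ is decreasing and $e^{-Ch^2}\le q_h\le C\lambda_h$.
\item[(b)] For a floor $b$, equal to $-\infty$ off a finite set, let $\Delta(b)=-\log\mu(\phi\ge b+1\mid\phi\ge b)$. Then $\Delta(b)\le\Delta(b')$ if $b\le b'$, and always $\Delta(b\vee b')\le\Delta(b)+\Delta(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound is \eqref{ent} with $\nu=\mu$. Pinning $\La_h$ at zero and adding a pyramid gives $q_h\ge e^{-Ch^2}$. The rest of (a) holds because the law of $\phi_x$ is symmetric and log-concave with bounded first moment. In (b), the first claim is submodularity applied to the pairs $(b'+1,0)$ and $(b+1,1)$. The second is FKG for the conditioned measures.
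\end{proof}

\subsection{Ridges and spikes}
Given $a=|\phi|$, the signs of $\phi$ under $\bP_\La$ form a ferromagnetic Ising model with couplings
\begin{equation}\label{ising}
K_{xy}=\tfrac12\big(V(a_x+a_y)-V(a_x-a_y)\big)\ge\beta\min(a_x,a_y).
\end{equation}

\begin{lemma}\label{ridge}
If $I$ is a horizontal or vertical segment of $n\ge C$ sites and $k\ge C$, then $\bP(\phi_I\ge k)\le e^{-ckn}$.
\end{lemma}

\begin{proof}
Let $x,y$ be the endpoints of $I$. By \eqref{ising} and the Griffiths inequalities,
\[
\bP(\phi_I\ge k_0)\tanh(\beta k_0)^n\le\bE[\phi_x\phi_y]\le Ce^{-c_0n}.
\]
For a large constant $k_0$ this gives $\bP(\phi_I\ge k_0)\le Ce^{-c_0n/2}$, while $\bP(\phi_I\ge-k_0)\ge e^{-c_0n/4}$ by FKG. The claim follows from the convexity of $k\mapsto-\log\bP(\phi_I\ge k)$.
\end{proof}

\begin{lemma}\label{spike}
For all $y\ne0$, $\theta(y):=\bP(\phi_y\ge h\mid\phi_0\ge h)\le Ce^{-ch}$.
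\end{lemma}

\begin{proof}
By FKG, $\bP(\phi_I\ge h)\ge q_h\theta(e_1)^{n-1}$, so $\theta(e_1)\le Ce^{-ch}$ by Lemma \ref{ridge}. Let $\theta_i=\theta(ie_1+ie_2)$. The four neighbors of a site are all at least $h$ with probability at least $q_h\theta_1^3$, and then so is the site itself with conditional probability at least $\frac12$. Hence $\theta_1^3\le2\theta(e_1)$.

Reflection positivity in the lines $x_1+x_2=j$ gives $\theta(y)^2\le\theta_i\theta_{i'}$ whenever $y_1+y_2=i+i'$ with $i,i'\ge0$. So the bounded sequence $\theta_i$ is log-convex, hence decreasing. By symmetry we may assume $y_1+y_2\ge1$, and then $\theta(y)^2\le\theta_0\theta_{y_1+y_2}\le\theta_1$.
\end{proof}

\subsection{Surface tension}\label{s:st}
A \emph{cell} is a translate $B$ of $\{0,\dots,\ell\}^2$. It has an interior $B^\circ$ and a \emph{frame} $B\setminus B^\circ$. Put
\[
\Phi_B(\eta)=\log\big(Z^0_{B^\circ}/Z^\eta_{B^\circ}\big)
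\]
and extend it to real $\eta$ by \eqref{ext}. This function is convex, even, nonnegative and invariant under adding constants. Let $S$ be the union of the frames of some cells of one grid. Then $\mu(\phi_S=\eta)$ is the product of $\prod_Be^{-\Phi_B(\eta)}$ and a factor coming from the remaining bonds. Minus the logarithm of that factor is even and $L^\natural$-convex, so the factor is largest at $\eta=0$. Therefore
\begin{equation}\label{grid}
-\log\mu(\phi_S=\eta)\ge\sum_B\Phi_B(\eta).
\end{equation}

\begin{lemma}\label{cell}
{\rm(a)} If $|\nabla m|\le1$ on all bonds of $B$, then $\Phi_B(m)\le C\sum_{e\subset B}|\nabla_em|$.

{\rm(b)} Identify $v\in\R^2$ with the function $x\mapsto v\cdot x$. There is a convex function $\sigma$ such that $|\Phi_B(v)-\ell^2\sigma(v)|\le C\ell$ for all $\ell$ and all $|v|\le\frac12$.
\end{lemma}

\begin{proof}
(a) By \eqref{ext} we may assume that $m$ is integer-valued. Let $X$ be the set of endpoints of the bonds with $\nabla m\ne0$. Add $m$ to the configurations with $\phi_X=0$, and use Lemma \ref{basic}(a).

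(b) Divide a cell $B'$ of side $n\ell$ into $n^2$ cells, with frames $S$. By Lemma \ref{basic}(a),
\begin{equation}\label{flatZ}
0\le\log Z^0_{B'^\circ}-n^2\log Z^0_{B^\circ}\le Cn^2\ell .
\end{equation}
Pinning $\phi_S=\lfloor v+t\rfloor$ and integrating over $t$ gives $\Phi_{B'}(v)\le n^2\Phi_B(v)+Cn^2\ell$.

For the converse, suppose $n\ell v\in\Z^2$. Consider the model on the torus of side $n\ell$ with slope $v$, with heights taken modulo constants and partition function $Z_v$. Pinning two cycles gives $\log Z_v\ge\log Z^0_{B'^\circ}-\Phi_{B'}(v)-Cn\ell$. On the other hand, $\log Z_v$ is the entropy of $\phi_S$, minus the mean energy of the bonds in $S$, plus the mean of $\sum_B\log Z^\phi_{B^\circ}$. The first two terms add up to at most $C|S|$. The mean gradient is $v$, so by Jensen's inequality the third is at most $n^2(\log Z^0_{B^\circ}-\Phi_B(v))$. With \eqref{flatZ} we get $n^2\Phi_B(v)\le\Phi_{B'}(v)+Cn^2\ell$.

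Comparing two values of $\ell$ through a common multiple proves (b) for rational $v$. The general case follows by continuity.
\end{proof}

The function $\sigma$ has the symmetries of the lattice, and $\sigma(|v|e_1)\le\sigma(v)\le C|v|$. The quotient $\tau_t=\sigma(te_1)/t$ decreases to $\tau_0$ as $t\downarrow0$.

\begin{lemma}\label{ramp}
Fix a convex polygon $P$ with sides of lengths $l_i$ and outer unit normals $n_i$. Write $LP=\{\mathsf d\le0\}$ with $\mathsf d(x)=\max_i(n_i\cdot x-Lb_i)$, and let $A=LP\cap\Z^2$. Let $C\le k\le w/2$ and $w\le L$. Let $\mu$ be $\bP$, or $\bP_\La$ for a square containing $\{\mathsf d\le4w\}\cap\Z^2$. Then
\[
-\log\mu(\phi_{\partial A}\ge k)\le L\sum_il_i\,w\,\sigma(kn_i/w)+C(kw+L\sqrt k).
\]
For $A=\La_L$ the first term on the right is $8Lk\tau_{k/w}$.
\end{lemma}

\begin{proof}
Let $m$ equal $k$ where $\mathsf d\le w$, $0$ where $\mathsf d\ge2w$, and $k(2-\mathsf d/w)$ in between. Take the cells of a grid of side $\ell=\lfloor w/\sqrt k\rfloor$ on which $m$ is not constant. Their frames $S$ satisfy $|S|\le CLw/\ell$. For $\eta=\lfloor m+t\rfloor$, adding $\eta$ outside the interiors of these cells shows that
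\[
\mu(\phi_S=\eta)\ge\mu(\phi_S=0)\,e^{-C|S|}\prod_Be^{-\Phi_B(\eta)} .
\]
Given $\phi_S=\eta$, the heights on $\partial A$ are symmetric about $k$, so by FKG they are all at least $k$ with probability at least $2^{-|\partial A|}$. Take logarithms and integrate over $t$. There are $O(L/\ell)$ cells on which $m$ is not affine, and each costs at most $C\ell^2k/w$ by Lemma \ref{cell}(a). The cells on which $\nabla m=-kn_i/w$ have total area at most $(Ll_i+Cw)w$, and Lemma \ref{cell}(b) applies to them.
\end{proof}

Compare this bound for the square with Lemma \ref{ridge}. Letting $L\to\infty$, and then $k\to\infty$ with $k/w=t$, we find $\tau_t\ge c$. Thus $\tau_0>0$ and $\tau$ is a norm. (A relation between the mass and the surface tension is the subject of work of Durand and Lammers announced in \cite{L}.) We also need a rate.

\begin{proposition}\label{rate}
$\tau_t\le\tau_0+Ct^c$ for $0<t\le\frac12$.
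\end{proposition}

The proof is at the end of Section \ref{s:stab}. Sections \ref{s:phase} and \ref{s:stab} use neither this proposition nor Section \ref{s:low}.

\subsection{The variational problem}
Let $N$ be a norm with the symmetries of the lattice. Let $\Per_N(A)$ be the integral of $N(n)$ over the boundary of $A\subset\R^2$, where $n$ is the unit normal. In the next lemma $\cW,\tau_0,x_*,J$ are defined from $N$ in place of $\tau$. The first part is classical \cite{SS}, and $g_1$ is the variational curvature of \cite{BGT}.

\begin{lemma}\label{var}
Let $Q$ be an axis-parallel square of side $s$. Then
\[
\min_A\{\Per_N(A)+\lambda|Q\setminus A|\}=sJ(s\lambda).
\]
The minimum is attained by $\emptyset$ if $s\lambda\le x_*$. If $s\lambda\ge x_*$ it is attained by the union $A_\lambda$ of all translates of $\cW/\lambda$ contained in $Q$. Moreover there is a function $g_1\ge0$ supported in $Q$ with
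\[
\int_Ag_1\le\Per_N(A)\ \text{ for all }A,\qquad\int\min(g_1,\lambda)=sJ(s\lambda)\ \text{ for all }\lambda>0 .
\]
\end{lemma}

\begin{proof}
Put $r=1/\lambda$ and $c_\cW=4\tau_0^2-|\cW|$, and let $\ominus$ denote erosion. The set $Q\ominus r\cW$ is a square of side $s-2r\tau_0$. Steiner's formula gives $|Q\setminus A_\lambda|=c_\cW r^2$ and $\Per_N(A_\lambda)=4\tau_0s-2c_\cW r$, so the stated value is attained.

For the lower bound, approximate $A$ by polygons, intersect with $Q$, and repeatedly replace components by their convex hulls. We may thus assume that $A$ is a disjoint union of convex sets $A^i\subset Q$. Up to the inradius one has $|A^i|-|A^i\ominus r\cW|=\int_0^r\Per_N(A^i\ominus t\cW)\,dt$ and $\Per_N(A^i\ominus t\cW)\le\Per_N(A^i)-2t|\cW|$; see \cite{Sch}. Hence $\Per_N(A^i)-\lambda|A^i|$ is nonnegative if $A^i\ominus r\cW$ is empty, and at least $r|\cW|-\lambda|A^i\ominus r\cW|$ otherwise. The eroded sets are disjoint subsets of $Q\ominus r\cW$. So either the functional is at least $\lambda s^2$, or $s\lambda\ge2\tau_0$ and it is at least $4\tau_0s-c_\cW r$. In both cases it is at least $sJ(s\lambda)$.

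Let $\lambda_*=x_*/s$ and $g_1(x)=\inf\{\lambda\ge\lambda_*:x\in A_\lambda\}$ inside $Q$. Then $|\{g_1>\lambda\}|$ is the $\lambda$-derivative of $sJ(s\lambda)$, which gives the last identity. For $\lambda_*\le\lambda<\lambda'$ and $B=A\cap A_{\lambda'}$, submodularity of the perimeter and minimality of $A_\lambda$ give
\[
\Per_N(B)-\Per_N(A\cap A_\lambda)\ge\Per_N(B\cup A_\lambda)-\Per_N(A_\lambda)\ge\lambda|B\setminus A_\lambda| .
\]
Also $\Per_N(A\cap A_{\lambda_*})\ge\lambda_*|A\cap A_{\lambda_*}|$, since $\emptyset$ is optimal at $\lambda_*$. Sum over a fine partition of $[\lambda_*,\infty)$, and recall that intersection with a convex set does not increase the perimeter.
\end{proof}

\section{Lower bound}\label{s:low}

For $\mu=\bP$ or $\bP_{\La_L}$ and $h\ge1$ put
\[
\Delta_h(A)=-\log\mu(\phi_A>-h\mid\phi_A\ge-h),\qquad\Delta_h=\Delta_h(\La_L),\qquad\cJ_h=2LJ(2L\lambda_h).
\]
Then $-\log\mu(\phi_{\La_L}\ge-n)=\sum_{h>n}\Delta_h$.

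Let $A=LP\cap\Z^2$ be as in Lemma \ref{ramp}, with $k=\lfloor L^{1/4}\rfloor$ and $w=L^{1/2}$. For $k_1=\lceil\log^2L\rceil$, monotonicity gives
\[
\bP^{k_1}_A(\phi_A\ge-k_1)\ge\bP(\phi_{\partial A}\le k_1,\ \phi_A\ge-k_1)\ge\tfrac12 .
\]
Hence $\mu(\phi_A\ge k-2k_1)\ge\frac12\mu(\phi_{\partial A}\ge k)$. Convexity in the level of the floor gives $(k-2k_1)\Delta_h(A)\le-\log\mu(\phi_A\ge k-2k_1)$. Therefore, uniformly in $h\ge1$,
\begin{equation}\label{poly}
\Delta_h(LP\cap\Z^2)\le L\Per_\tau(P)+o(L),
\end{equation}
where for $\mu=\bP_{\La_L}$ we require $P\subset(-1,1)^2$. For the square, Proposition \ref{rate} gives more:
\begin{equation}\label{sq}
\Delta_h\le8\tau_0L+L^{1-c}\qquad\text{if }\mu=\bP .
\end{equation}

Fix $K>x_*$ and let $h_K=O(\log L)$ be the largest $h$ with $2L\lambda_h\ge K$. Lemma \ref{basic}(a) gives
\begin{equation}\label{lowlev}
\sum_{h\le h_K}(8\tau_0L-\cJ_h)\le CL/K .
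\end{equation}

\begin{proposition}\label{top}
Suppose that $\mu(\phi_x\ge h)\le q_h$ for all $x$ and all $h\ge1$. Then
\[
\sum_{h>h_K}\Delta_h\le\sum_{h>h_K}\cJ_h+o(L).
\]
\end{proposition}

\begin{proof}
Fix $\e>0$. Only boundedly many $h>h_K$ have $2L\lambda_h\ge x_*$. For these, round $2L\lambda_h$ to a finite grid and take the corresponding minimizer in $Q_1$. Replace it by the intersection of its supporting half-planes with normals in a fixed fine set, and shrink it slightly. This produces polygons $P_h\subset(-1,1)^2$, decreasing in $h$ and taken from a finite list. For the remaining $h>h_K$ put $P_h=\emptyset$. With $A_h=LP_h\cap\Z^2$ we can arrange that
\[
\sum_{h>h_K}\big(L\Per_\tau(P_h)+\lambda_h|\La_L\setminus A_h|\big)\le\sum_{h>h_K}\cJ_h+\e L .
\]
By Lemma \ref{basic}(b), $\Delta_h\le\Delta_h(A_h)+\sum_{x\in\La_L\setminus A_h}\Delta_h(\{x\})$. The first term is bounded by \eqref{poly}. If $h(x)$ is the first $h>h_K$ with $x\notin A_h$, then
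\[
\sum_{h\ge h(x)}\Delta_h(\{x\})=-\log\mu(\phi_x>-h(x))\le(1+o(1))\sum_{h\ge h(x)}\lambda_h .
\]
Sum over $x$ and let $\e\to0$.
\end{proof}

Combining \eqref{sq}, \eqref{lowlev} and Proposition \ref{top}, and letting $K\to\infty$, we obtain the inequality $\le$ in \eqref{m1}.

\section{Level lines and local phases}\label{s:phase}

\subsection{The entropy cost of a profile}
Let $\delta>0$ be a small absolute constant, to be fixed in Section \ref{s:stab}, and let $n_\delta=\lceil4/\delta\rceil$. For real $L$ put $M=L^{1+2\delta}$ and $\rho=L^{1-\delta}$. Let $\varrho$ be a fixed smooth even probability density, rescaled to have support in $Q_\rho$. For $m:\Z^2\to\R$ let $m_0(x)=m(\lfloor x\rfloor)$, $m_j=m_0*\varrho^{*j}$ and $\tilde m=m_{n_\delta}$. A norm $N$ with the symmetries of the lattice is \emph{admissible} if
\[
c|v|\le N(v)\le\sigma(v)+L^{-1+4\delta}\qquad\text{for }|v|\le\tfrac12 .
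\]
The norm $\tau$ is admissible.

Let $\mu^f$ be the model on $\La_{2M}$ with free boundary conditions and with the bottom left corner pinned at $0$. It satisfies \eqref{ent} and \eqref{grid}, with the same proofs. Summing over the gradients along a spanning tree gives
\begin{equation}\label{gradmom}
\mu^f\big[e^{\frac\beta2\sum_e|\nabla_e\phi|}\big]\le e^{CM^2}.
\end{equation}

\begin{lemma}\label{tv}
Let $\mu$ be $\bP$ or $\mu^f$. Let $\nu$ have mean profile $m$ and $H=\cH(\nu|\mu)<\infty$. For every admissible $N$,
\[
\int_{Q_M}N(\nabla\tilde m)\le(1+L^{-2\delta})H+L^{1+9\delta}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a) or \eqref{gradmom}, $\nu[|\phi_x|]\le M^4(1+H)$. Let $B=\{0,\dots,\ell\}^2$ with $\ell=\lfloor L^{1-4\delta}\rfloor$. Apply \eqref{ent} and \eqref{grid} to each translate of the grid of side $\ell$ in $Q_{3M/2}$, and average. By convexity of $\Phi_B$ the resulting bound is inherited by the smoothed profiles:
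\begin{equation}\label{avg}
\ell^{-2}\int_{Q_{1.2M}}\Phi_B\big(m_j(x+\cdot)\big)\,dx\le H+CL^{1+8\delta}\log(M+H),\qquad j\le n_\delta .
\end{equation}

Fix $x$ and write $m_{j+1}(x+\cdot)=\text{const}+v+r$ on $B$, where $v=\nabla m_{j+1}(x)$. Then $|\nabla r|\le e(x)$, where $e(x)$ is $C\ell\rho^{-3}$ times the total variation of $m_j$ in $x+Q_{2\rho}$. Let $t=\min(1,1/(|v|+e))$. Convexity gives
\[
\Phi_B(tv/2)\le\tfrac t2\Phi_B(v+r)+\tfrac12\Phi_B(-tr).
\]
By Lemma \ref{cell}, the left side is at least $\ell^2(\frac t2N(v)-\alpha)$ with $\alpha=CL^{-1+4\delta}$, and the last term is at most $C\ell^2te$. Hence
\[
N(v)\le\ell^{-2}\Phi_B(v+r)+Ce+2\alpha(1+|v|+e).
\]
Let $T_j$ be the integral of $N(\nabla m_j)$ over $Q_{M+3(n_\delta-j)\rho}$, understood as a total variation for $j=0$. Integrating the last display and using \eqref{avg}, we get
\[
(1-C\alpha)T_{j+1}\le H+CL^{1+8\delta}\log(M+H)+CL^{-3\delta}T_j .
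\]
Since $T_0\le CM^6(1+H)$, iterating $n_\delta$ times proves the lemma.
\end{proof}

\subsection{Level lines of the difference of two replicas}
Let $(\phi,\phi')$ have law $\bP^{\otimes2}$ and put $d=\phi-\phi'$. A bond $xy$ is a \emph{$k$-bond} if $\min(d_x,d_y)\le k<\max(d_x,d_y)$. A \emph{level line} at level $k$ is a connected component of the set of duals of $k$-bonds.

\begin{proposition}\label{peierls}
Let $r\ge C$, and let $X$ be a finite set of dual sites at mutual distance at least $10r$. The probability that every point of $X$ lies on a level line of diameter at least $r$ is at most $e^{-cr|X|}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the chessboard estimate.} Tile the plane by closed blocks of width $b=\lfloor r/10\rfloor$ and height $8b$. For an event $E$ in one block, let $E^{n,n'}$ be the event that its reflected copies occur throughout an $n\times n'$ array. Put $z(E)=\lim\bP^{\otimes2}(E^{n,n'})^{1/nn'}$ along powers of two; this is an increasing limit by the Cauchy--Schwarz inequality. Events $E_i$ in distinct blocks satisfy
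\begin{equation}\label{chess}
\bP^{\otimes2}\Big(\bigcap_iE_i\Big)\le\prod_iz(E_i).
\end{equation}
We recall the proof in infinite volume. Let $F$ be an event to the left of a grid line, and let $\|F\|^2$ be the probability of its intersection with its mirror image. Let $E$ be an event in the next column, $E^n$ its reflected extension to $n$ columns, and $a_n=\|F\cap E^n\|$. The Cauchy--Schwarz inequality gives $a_n^2\le\|F\|\,a_{2n}$, and clearly $a_n^2\le\bP^{\otimes2}(E^{2n})$. So $a_1\le\|F\|\lim_n\bP^{\otimes2}(E^n)^{1/n}$. Iterate this over the columns, and then over the rows.

\emph{Step 2: crossing events.} A level line of diameter at least $r$ crosses, in the short direction, one of boundedly many blocks near any given point on it. These blocks belong to $16$ translated or rotated tilings. Cover the event that a block is crossed by the following $O(b^C)$ events. The first is that $d$ oscillates by more than $b^3$ in the block. Each of the others fixes a bond on the left side, a bond on the right side, and integers $|j_1|,\dots,|j_4|\le b^3$. It requires that, for some $k$, the corner values of $d$ are $k+j_1,\dots,k+j_4$, and that a dual path of $k$-bonds in the block joins the two fixed bonds. By \eqref{chess} it suffices to prove $z(E)\le e^{-cb}$ for each of these events.

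Take an $8n\times n$ array filling $\La=\La_{2M}$, so that $M=2nb$. The argument for \eqref{grid} bounds $\bP(\phi_\La=\zeta)$ by the free weight of $\zeta$ divided by $Z^0_{\La^\circ}$. The partition function of $\mu^f$ is at most $e^{CM}Z^0_{\La^\circ}$, because $Z^\eta_{\La^\circ}\le Z^0_{\La^\circ}$. Summing over corner heights up to $M^3$, every event $G$ depending only on the gradients in $\La$ satisfies
\[
\bP^{\otimes2}(G)\le e^{CM}(\mu^f)^{\otimes2}(G)+Ce^{-cM^3}.
\]
So we may work with $(\mu^f)^{\otimes2}$. For the oscillation event, \eqref{gradmom} gives $z\le e^{Cb^2-cb^3}$. For any other $E$, on $E^{8n,n}$ all blocks share the same deterministic $k$. Each row of blocks is then crossed from left to right by a dual path of $k$-bonds.

\emph{Step 3: unfolding.} For a bond $xy$ and $j\in\Z$ put
\[
w=e^{-V(\phi_x-\phi_y)-V(\phi'_x-\phi'_y)},\qquad w_j=e^{-V(\phi_x-\phi'_y-j)-V(\phi'_x+j-\phi_y)}.
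\]
Attach to the bond a uniform variable $U\in[0,w]$, and call the bond \emph{$j$-closed} if $U\le w_j$. Convexity of $V$ gives $w_j\ge w$ when $(d_x-j)(d_y-j)\le0$. So a $k$-bond is both $k$-closed and $(k+1)$-closed. Call a row \emph{$j$-blocked} if every path in it from its bottom line to its top line uses a $j$-closed bond.

Suppose that a row is $j$-blocked. Let $D$ consist of the sites below it, together with the sites joined to its bottom line, within the row, by bonds that are not $j$-closed. Outside $D$ replace $(\phi,\phi')$ by $(\phi'+j,\phi-j)$, keeping all the variables $U$. This swap exchanges $w$ and $w_j$ on the bonds leaving $D$, which are $j$-closed, and fixes $w$ and $w_j$ on all other bonds. It is therefore a measure-preserving involution. It leaves the lower rows unchanged. In the higher rows it sends $d$ to $2j-d$, and $i$-closed bonds to $(2j-i)$-closed bonds.

Number the $n'=n/4$ middle rows upwards from $0$. On $E^{8n,n}$ they are blocked at the levels $k,k+1,k,k+1,\dots$. By successive swaps, this last event has the same probability $\pi$ as each of the events
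\[
G^\pm=\{\text{row $i$ is $(k\pm i)$-blocked for all }i<n'\}.
\]
Let $\nu^\pm$ be the measure conditioned on $G^\pm$. The swap in row $0$ maps $\nu^+$ to $\nu^-$, so the two have the same mean of $d$ below the middle rows. The swap in the last row preserves $\nu^\pm$, so the mean of $d$ above the middle rows is $k\pm(n'-1)$. Thus the function $\nu^+[d]-\nu^-[d]$, after smoothing, has total variation at least $cn'M$ in $Q_M$. It is a signed sum of four mean profiles of measures whose entropy relative to $\mu^f$ is at most $-\log\pi$. Lemma \ref{tv} gives $-\log\pi\ge cn^2b-o(n^2)$, whence $z(E)\le e^{-cb}$.
\end{proof}

\subsection{Local phases}
Call a square of side at least $20r$ \emph{flat} if no level line of diameter at least $r$ comes within distance $1$ of it. In a flat square, the sites not surrounded by a level line at level $j$ of diameter less than $r$ all lie on the same side of $j+\frac12$, by parity. Let the \emph{label} $k$ of the square be the least $j$ for which they have $d\le j$. By planar duality, every square annulus of width $3r$ in the square contains, for each $j$, a circuit without $j$-bonds, and this circuit consists of such sites. So every such annulus contains a circuit with $d\le k$ and a circuit with $d\ge k$, and the label can be read from any one annulus.

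Let $B_x=x+\La_R$ and $B'_x=x+\La_{R-4r}$, with $r=\sqrt R$. Write $\bP^\phi_x=\bP^\phi_{B_x}$. Let $\dist_x(\mu,\mu')$ be the supremum of $|\mu(E)-\mu'(E)|$ over increasing events $E$ depending on $B'_x$, and let $\mu+k$ denote a vertical shift. Conditioning on the outermost circuit with $d\le k$, or with $d\ge k$, and using monotonicity, we get
\begin{equation}\label{compare}
\dist_x(\bP^\phi_x,\bP^{\phi'}_x+k)\le(\bP^\phi_x\otimes\bP^{\phi'}_x)\big(x+\La_{3R}\text{ is not flat with label }k\big).
\end{equation}

By Proposition \ref{peierls}, almost surely $\La_{3R}$ is flat for all large $R$, and the labels of these squares agree. The common value is translation invariant, hence deterministic. It is $0$, since otherwise \eqref{compare} would make $\bP$ a nontrivial shift of itself. It follows that
\begin{equation}\label{mix}
\bP^{\otimes2}(\La_{3R}\text{ is not flat with label }0)\le e^{-c\sqrt R},\qquad\bE\big[\dist_x(\bP^\phi_x,\bP)\big]\le e^{-c\sqrt R}.
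\end{equation}

From now on $R=\lceil\log^4L\rceil$. The \emph{local phase} $u_x(\phi)$ is the smallest median of the height at $x$ under $\bP^\phi_x$. It is an increasing function of $\phi_{\partial B_x}$. A site $x$ is \emph{good} if
\[
\dist_x(\bP^\phi_x,\bP+u_x)\le L^{-10}\quad\text{and}\quad u_y=u_x\text{ for the four neighbors $y$ of }x,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{tame}
Let $L\le n\le L^2$. With $\bP$-probability at least $1-e^{-n/R^2}$, the box $\La_{L^3}$ contains at most $n$ bad sites, and at most $Cn$ of the sets $\partial\La_j$, $j\le L^2$, contain a site with $u\ne0$.
\end{lemma}

\begin{proof}
We first show that for sites at mutual distance at least $10R$,
\begin{equation}\label{badld}
\bP(\text{all }x\in X\text{ are bad})\le e^{-c\sqrt R\,|X|}.
\end{equation}
Let $\e=e^{-c_1\sqrt R}$ with $c_1$ small. Call $x$ \emph{regular} for $(\phi,\phi')$ if
\begin{enumerate}
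\item[(i)] $\dist_x(\bP^{\phi'}_x,\bP)\le\e$, and
\item[(ii)] given both replicas outside $B_x$, the square $x+\La_{3R}$ is flat with probability at least $1-\e$.
\end{enumerate}
In that case the label $k$ can be read outside $B_x$, and \eqref{compare} gives $\dist_x(\bP^\phi_x,\bP+k)\le2\e$. Since $\lambda_0>0$, this forces $u_x=k$. Regular neighbors have the same label. So a bad site is irregular or has an irregular neighbor.

By \eqref{mix} and Markov's inequality, with probability at least $\frac12$ the replica $\phi'$ satisfies (i) at $x$ and its neighbors for at least half of the $x\in X$. If all of $X$ is bad, (ii) then fails on one of at most $6^{|X|}$ sets $Y$ of well separated sites with $|Y|\ge|X|/2$. Conditional independence and Proposition \ref{peierls} give
\[
\e^{|Y|}\,\bP^{\otimes2}(\text{(ii) fails on }Y)\le(CR^2e^{-c\sqrt R})^{|Y|},
\]
and \eqref{badld} follows.

A set of $n$ sites contains $n/(CR^2)$ sites at mutual distance at least $10R$. Since $\sqrt R\ge\log^2L$, a union bound and \eqref{badld} prove the claim on bad sites.

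Next consider the contours separating $\{u=0\}$ from $\{u\ne0\}$. They run between bad sites. Choosing well separated sites along a contour, we see from \eqref{badld} that a given point lies on a contour of diameter at least $l$ with probability at most $e^{-c\sqrt R(1+l/R)}$. So the sites surrounded by no contour have density close to $1$, and they all lie on the same side of the partition. By ergodicity and \eqref{mix}, that side is $\{u=0\}$. Except with probability $e^{-L^2}$, all contours surrounding a site of $\La_{L^2+1}$ lie in $\La_{L^3}$. Their total length is then at most $4n$, which gives the second claim.
\end{proof}

\section{A stability property}\label{s:stab}

Write $\langle g,\phi\rangle=\sum_xg_x\phi_x$ and $\Psi(g)=\log\bE[e^{\langle g,\phi\rangle}]$. The function $\Psi$ is convex, and by FKG it is increasing on $\{g\ge0\}$. Let $N$ be admissible, and let $g_1\ge0$ be supported in $Q_L$ with $\int_Ag_1\le\Per_N(A)$ for all $A$. We call
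\[
g_x=\int_{x+[0,1)^2}g_1*\varrho^{*n_\delta}
\]
a \emph{test field at scale $L$}. It satisfies $g\le C/\rho$, $|\nabla g|\le C/\rho^2$ and $\langle g,m\rangle=\int g_1\tilde m$. In this section $\e=L^{-\delta}$.

\begin{theorem}\label{stab}
If $\delta$ is small enough, every test field at scale $L$ satisfies $\Psi((1-4\e)g)\le L^{19/20}$.
\end{theorem}

We start from a weaker bound, which still leaves room for $L^{O(\delta)}$ macroscopic terraces.

\begin{lemma}\label{crude}
Every test field at scale $L$ satisfies $\Psi((1-\e)g)\le L^{1+10\delta}$.
\end{lemma}

\begin{proof}
Let $\nu$ have mean profile $m$ and $H=\cH(\nu|\bP)<\infty$. Put $T=\int_{Q_M}N(\nabla\tilde m)$. Choose $r\in[M/2,M]$ such that $\tilde m$ oscillates by at most $CT/M$ on the boundary of $Q_r$. On any translate of $\Z^2$, the function $\tilde m$ is the mean profile of a mixture of translates of $\nu$, and this mixture has relative entropy at most $H$. Apply \eqref{ent} and Lemma \ref{ridge} to one side of $Q_r$. They bound the minimum of $\tilde m$ on that side by $C\log(M+H)+CH/M$. Hence, on the whole boundary of $Q_r$,
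\[
\tilde m\le b:=C\log(M+H)+C(H+T)/M .
\]
The coarea formula for $(\tilde m-b)^+1_{Q_r}$ gives $\langle g,m\rangle\le T+b\int g_1\le T+CLb$. By Lemma \ref{tv}, $(1-\e)\langle g,m\rangle\le H+L^{1+10\delta}$. Now take the supremum over $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We write $A\lesssim B$ if $A\le L^{C'\delta}B$ for an absolute constant $C'$ and all large $L$. The idea is that a slightly stronger field makes any terrace slightly wider. The difference of two replicas, one in each field, is then positive on a collar around the terrace, and this forces it to be positive inside as well.

\emph{Step 1: a family of fields.} Put $g^\circ=(1-4\e)g$, $L'=L^{1+14\delta}$ and $a=L/L'^2$. For $s\in[1,4]$ define
\[
g^s_x=g^\circ_x+a\,(s-|x|/L')^+,\qquad d\nu_s\propto e^{\langle g^s,\phi\rangle}d\bP,\qquad m^s_x=\nu_s[\phi_x]\ge0 .
\]
Let $g'$ be the test field at scale $5L'$ built from $(c/L')1_{Q_{5L'}}$. Then $(1+\e)g^s\le(1-\e)^2g+(CL/L')g'/2$. By convexity and Lemma \ref{crude}, $\Psi((1+\e)g^s)\le L^{1+11\delta}$. Consequently
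\begin{equation}\label{holder}
\langle g^s,m^s\rangle\lesssim L,\qquad\nu_s(E)\le e^{L^{1+11\delta}}\,\bP(E)^{\e/2}\quad\text{for every event }E,
\end{equation}
by convexity and H\"older's inequality. So the conclusion of Lemma \ref{tame}, with $n=L^{1+13\delta}$, holds with $\nu_s$-probability at least $1-e^{-L}$.

Let $D_0=L^{1-31\delta}$, so that $D_0\ll a\rho^2$. The bound on $\nabla g$ gives $g^s_{x+v}\le g^{s+t}_x$ whenever $|v|\le tD_0$. Therefore
\begin{equation}\label{dom}
\nu_{s+t}\text{ dominates every translate of $\nu_s$ by a vector }|v|\le tD_0 .
\end{equation}
In particular, for $s\le3$ and $x\in\La_{2L'}$ we have $m^s_x\le D_0^{-2}\sum_{y\in\La_{3L'}}m^4_y\lesssim1$, by \eqref{holder}. As $\nu_s$ dominates $\bP$, there is $1\le K\lesssim1$ such that
\begin{equation}\label{K}
\nu_s[|\phi_x|]\le K\qquad(s\le3,\ x\in\La_{2L'}).
\end{equation}

\emph{Step 2: choice of $s$.} Let $t=L^{-1/18}$, $Y(\phi)=a\sum_{x\in\La_{L'}}\phi_x$ and $y(s)=\nu_s[Y]$. Then $0\le y\lesssim L$, and by FKG $y'(s)\ge\Var_{\nu_s}(Y)$ for almost every $s$. Averaging over $[\frac32,\frac52]$, we find an $s$ with
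\begin{equation}\label{choice}
\sum_{x,x'\in\La_{L'}}\Cov_{\nu_s}(\phi_x,\phi_{x'})\lesssim L^3,\qquad y(s+2t)-y(s-t)\lesssim tL .
\end{equation}
Let $(\phi,\phi')$ have law $P=\nu_{s+t}\otimes\nu_s$, and put $d=\phi-\phi'$. The measure $P$ satisfies FKG in the variables $(\phi,-\phi')$. Convexity and monotonicity in the field give
\begin{equation}\label{lap}
\log P\big[e^{tY(d)}\big]\le t\,y(s+2t)-t\,y(s-t)\lesssim t^2L .
\end{equation}

\emph{Step 3: the local phases are almost deterministic.} Let $f_x=1_{\{u_x\ge1\}}$ and $\pi_x=\nu_s[f_x]$. For every $v$,
\[
\pi_x(1-\pi_x)\le\Cov_{\nu_s}(f_x,f_{x+v})+\nu_s(f_x\ne f_{x+v}).
\]
Average over $|v|\le L^{2/3}$ and sum over $x\in\La_{L'/2}$. The covariances are controlled by \eqref{newman} and \eqref{choice}. If $f_x\ne f_{x+v}$, a fixed shortest path from $x$ to $x+v$ contains a bad site, and the mean number of bad sites is $\lesssim L$. Hence
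\begin{equation}\label{det}
\sum_{x\in\La_{L'/2}}\pi_x(1-\pi_x)\lesssim L^{5/3}.
\end{equation}

For $\nu\in\{\nu_s,\nu_{s+t}\}$ let $\nu^\phi_x$ be the conditional law in $B_x$. It is $\bP^\phi_x$ tilted by a field $\hat g\lesssim1/L$. Its entropy relative to $\bP^\phi_x$ is at most $\sum_{z\in B_x}\hat g_z(\nu^\phi_x[\phi_z]-\bE^\phi_x[\phi_z])$, and $|\bE^\phi_x[\phi_z]|\le\max_{\partial B_x}|\phi|$. By \eqref{K} this entropy has $\nu$-mean $\lesssim1/L$. Pinsker's inequality and the bound on the number of bad sites give
\begin{equation}\label{ex}
\sum_{x\in\La_{L'}}e_x\lesssim L^{3/2},\qquad e_x:=\sum_{\nu\in\{\nu_s,\nu_{s+t}\}}\nu\big[\dist_x(\nu^\phi_x,\bP+u_x)\big].
\end{equation}

\emph{Step 4: the terrace and its collar.} Let $S_0=\{x:\pi_x\ge1-L^{-1/6}\}$ and $D=\lfloor tD_0\rfloor$. By \eqref{dom}, every $x$ within distance $D$ of $S_0$ has $\nu_{s+t}(u_x\ge1)\ge1-L^{-1/6}$. By Step 1 there is $j\in[L'/4,L'/2]$ such that $u=0$ on $\partial\La_j$ with $\nu_{s+t}$-probability more than $\frac12$. So $\partial\La_j$ is at distance more than $D$ from $S_0$. Put $S=S_0\cap\La_j$. The collar
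\[
\mathcal C=\{x:\ D/2\le\dist(x,S)\le D\}
\]
lies in $\La_j\setminus S_0$.

Let $G_x$ be the event that no nearest neighbor path with $d\le0$ joins $x$ to $\partial(x+\La_{R/2})$. It is increasing in $(\phi,-\phi')$. For two independent samples of $\bP+u$ and $\bP+u'$ with $u>u'$, it fails with probability at most $e^{-c\sqrt R}$, by \eqref{mix}. Hence for $x\in\mathcal C$
\[
P(G_x^c)\le L^{-1/6}+\pi_x+e_x+e^{-c\sqrt R}.
\]
Off $S_0$ we have $\pi_x\le L^{1/6}\pi_x(1-\pi_x)$. By \eqref{det} and \eqref{ex}, $\sum_{x\in\mathcal C}P(G_x^c)\lesssim L^{11/6}$.

Moreover $G_x\supset\{d_x\ge1\}$. By \eqref{K} and Lemma \ref{basic}(a), $P(G_x)\ge\frac12q_{\lceil2K\rceil}\ge e^{-CK^2}$, so that $-\log P(G_x)\lesssim P(G_x^c)$. Among the disjoint layers $X=\{x:\dist(x,S)=i\}$ of $\mathcal C$, choose the one with the smallest $\sum_{x\in X}P(G_x^c)$. By FKG,
\begin{equation}\label{cheap}
-\log P\Big(\bigcap_{x\in X}G_x\Big)\lesssim L^{11/6}/D\lesssim L^{5/6}/t .
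\end{equation}

\emph{Step 5: the terrace is small.} Let $\mathcal K$ be the set of sites of $\La_{L'}$ joined to $\partial\La_{L'}$ by a path whose sites in $\La_{L'}$ have $d\le0$. Let $E=\{S\cap\mathcal K=\emptyset\}$. This event is increasing in $(\phi,-\phi')$, and it contains the event in \eqref{cheap}. Reveal both replicas outside $\La_{L'}$, on $\mathcal K$, and on the neighbors of these two sets. The unrevealed region has $d\ge1$ on its boundary, and the field acting on $\phi$ is the larger one. By monotonicity, $P[d_x\mid E]\ge1$ for $x\in S$. For all other $x$, FKG gives $P[d_x\mid E]\ge P[d_x]\ge0$. By Jensen's inequality,
\[
\log P\big[e^{tY(d)}\big]\ge\log P(E)+ta|S| .
\]
Together with \eqref{lap} and \eqref{cheap}, this yields $|S|\lesssim L^2(t+L^{-1/6}t^{-2})\lesssim L^{2-1/18}$.

Finally, $m^s_x=\sum_{k\in\Z}(\nu_s(\phi_x\ge k)-q_k)$, and each term is at most $\pi_x+e_x$. By \eqref{K} and log-concavity, the terms with $|k|>K\log^2L$ contribute at most $1/L$. Using \eqref{det} and \eqref{ex} again,
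\[
\Psi(g^\circ)\le\langle g^\circ,m^s\rangle\lesssim L^{-1}\sum_{x\in\La_{2L}}(\pi_x+e_x+L^{-1})\lesssim L^{-1}\big(|S|+L^{11/6}\big)\lesssim L^{17/18}.
\]
The theorem follows if $\delta$ is small enough.
\end{proof}

For an admissible $N$, let $g^N$ be $1-4\e$ times the test field built from the function $g_1$ of Lemma \ref{var} for the square $Q_{L^-}$, where $L^-=L-L^{1-\delta/2}$. It is supported in $\La_{L-10R}$. Its total mass is $8LN(e_1)(1-O(L^{-\delta/2}))$. Given $\phi_{\partial\La_L}\ge k$, every height in $\La_L$ has mean at least $k$. So Theorem \ref{stab} and Jensen's inequality give, for $k\ge1$,
\begin{equation}\label{ring}
-\log\bP(\phi_{\partial\La_L}\ge k)\ge8LkN(e_1)\big(1-CL^{-\delta/2}\big)-L^{19/20}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{rate}]
For $t=L^{-1+3\delta}$ the norm $N(v)=\tau_t|v|$ is admissible. Compare \eqref{ring} with Lemma \ref{ramp} for $k=\lfloor L^\delta\rfloor$ and $w=kL^{1-2\delta}$. The result is
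\[
\tau_{L^{-1+3\delta}}\le\tau_{L^{-1+2\delta}}+CL^{-\delta/2}.
\]
Iterate along $L_{i+1}=\lfloor L_i^{(1-2\delta)/(1-3\delta)}\rfloor$, using that $\tau_t$ is monotone in $t$.
\end{proof}

\section{Upper bound}\label{s:up}

The case $\mu=\bP$, $n=0$ of the next proposition completes the proof of \eqref{m1}.

\begin{proposition}\label{upper}
Let $\mu$ be $\bP$ or $\bP_{\La_L}$, and suppose that $\log\mu[e^{\langle g,\phi\rangle}]\le\Psi(g)$ for all $g\ge0$ supported in $\La_L$. Then for every fixed $n\ge0$,
\[
-\log\mu(\phi_{\La_L}\ge-n)\ge\sum_{h>n}\cJ_h-O(L/\log L).
\]
\end{proposition}

\begin{proof}
Let $F=\{\phi_{\La_L}\ge-n\}$ and $\nu=\mu(\cdot\mid F)$. We may assume $\mu(F)\ge e^{-L\log^2L}$. Since $\bP_{\La_L}$ is $\bP$ conditioned on an event of probability at least $e^{-CL}$, we have $\nu\le e^{2L\log^2L}\bP$. By Lemma \ref{tame}, the mean number of bad sites in $\La_L$ under $\nu$ is at most $2L^{1+\delta}$.

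Let $g=g^\tau$ and $\gamma_y=\sum_{h>n}\min(g_y,\lambda_h)$. Concavity of $\min(\cdot,\lambda)$ and of $J$, together with Lemma \ref{var}, gives
\begin{equation}\label{gam}
\sum_y\gamma_y\ge\big(1-CL^{-\delta/2}\big)\sum_{h>n}\cJ_h .
\end{equation}
Also $\sum_y(\gamma_y+ng_y)\le CL\log L$ and $\gamma_y+ng_y\le L^{-1+2\delta}$.

Take the boxes $B_x\subset\La_L$ whose centers lie on a translate of $(2R+2)\Z^2$. Choose the translate so that the sites lying in no $B'_x$ carry at most a fraction $C/\sqrt R$ of $\sum_y(\gamma_y+ng_y)$. Let $\mathcal G$ be generated by the heights outside the boxes, and put $X=\mu[\langle g,\phi\rangle\mid\mathcal G]$. Then
\[
\mu[e^{\langle g,\phi\rangle}]\ge\mu[e^X]\ge\mu(F)\,\nu\big[e^X/\mu(F\mid\mathcal G)\big].
\]
By Jensen's inequality and the Markov property,
\begin{equation}\label{chain}
-\log\mu(F)\ge-\log\mu[e^{\langle g,\phi\rangle}]+\nu\Big[X+\sum_x\bP^\phi_x\big(\min_{B_x}\phi<-n\big)\Big].
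\end{equation}
The first term on the right is at least $-L^{19/20}$, by Theorem \ref{stab}.

On $F$, all conditional means are at least $-n$, and $u_x\ge-n$. Suppose that $x$ is good, and let $k=\min(u_x,\lceil\log^2L\rceil)$. For $y\in B'_x$ and all $j$ we have $\bP^\phi_x(\phi_y\ge j)\ge q_{j-k}-L^{-10}$. The lower tail of $\phi_y$ is exponential, because the boundary values are at least $-n$. Hence $\bE^\phi_x[\phi_y]\ge k-L^{-5}$.

Next, for every $h$,
\[
\bP\big(\min_{B'_x}\phi\le-h\big)\ge(1-\log^{-2}L)\,|B'_x|\min(q_h,L^{-1/2}).
\]
For $h\ge(\log L)^{1/4}$ this follows from the Bonferroni inequality and Lemma \ref{spike}. For smaller $h$ it holds because $q_h\ge|B'_x|L^{-1/2}$. Apply it with $h=u_x+n+1$. For $k\ge0$ we have
\[
g_yk+q_{k+n+1}=\sum_{n<h\le n+k}g_y+\sum_{h>n+k}\lambda_h\ge\gamma_y .
\]
If instead the minimum is $L^{-1/2}$, as it is when $k<0$, then it exceeds $2(\gamma_y+ng_y)$. So in all cases
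\[
\sum_{y\in B'_x}g_y\bE^\phi_x[\phi_y]+\bP^\phi_x\big(\min_{B_x}\phi<-n\big)\ge(1-\log^{-2}L)\sum_{y\in B'_x}\gamma_y-L^{-4}.
\]
Insert this in \eqref{chain}. The boxes with a bad center cause a mean loss of at most $L^{4\delta}$. The sites lying in no $B'_x$ cause a loss of $O(L/\log L)$. The proposition now follows from \eqref{gam}.
\end{proof}

\section{Zero boundary conditions}\label{s:zero}

In this section $\mu=\bP_{\La_L}$, and $p\le2$ or $\beta\ge\frac12\log2$. We first check the hypotheses of Propositions \ref{top} and \ref{upper}.

\begin{lemma}\label{abs}
For $h\ge1$ and $g\ge0$ supported in $\La_L$, $\mu(\phi_x\ge h)\le q_h$ and $\log\mu[e^{\langle g,\phi\rangle}]\le\Psi(g)$.
\end{lemma}

\begin{proof}
We claim that $a=|\phi|$ satisfies the FKG lattice condition under $\bP_\La$ for finite $p$. For $p\le2$ this is \cite[Theorem 2.8]{LO}. For $p>2$ we adapt the Ising representation used there. Up to one-site factors, the weight of $a$ is
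\[
\prod_{xy}e^{-V(a_x-a_y)}\cdot\mathcal Z(K),\qquad\mathcal Z(K)=\sum_{s\in\{\pm1\}^\La}e^{\sum_{xy}K_{xy}(s_xs_y-1)},
\]
with $K$ as in \eqref{ising}. The couplings increase with $a$, and $\log\mathcal Z$ is supermodular by the Griffiths inequalities. This gives the two-site lattice condition for non-adjacent sites. For adjacent $x,y$, note that $\mathcal Z$ is decreasing in $K_{xy}$ and varies by at most a factor $2$ as $K_{xy}$ ranges over $[0,\infty)$. So $\mathcal Z$ violates the two-site condition by at most a factor $2$. The term $e^{-V(a_x-a_y)}$ satisfies it with a factor $e^{2\beta}\ge2$ to spare, since the second differences of $V$ are at least $2\beta$. This proves the claim.

Pinning at zero is a decreasing event in $a$, so the law of $a$ increases with $\La$. By the Griffiths inequalities, the conditional expectation of $\langle g,\phi\rangle^j$ given $a$ is increasing in $a$. So $\bP_\La(|\phi_x|\ge h)$ and all moments of $\langle g,\phi\rangle$ increase with $\La$. Letting $p\to\infty$ extends this to $p=\infty$. Now let $\La\uparrow\Z^2$ and sum the exponential series.
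\end{proof}

The next lemma replaces \eqref{sq}.

\begin{lemma}\label{wall}
For all $h\ge1$, $\Delta_h\le8\tau_0L+CL(e^{-ch}+L^{-c})$.
\end{lemma}

\begin{proof}
Let $k_i=2^i$ for $i_0\le i\le I$, where $k_I\asymp L^{1/8}$ and $i_0$ is at least a large constant. Let $\gamma_i=\partial\La_{L-10k_i^2}$ and $E_i(k)=\{\phi_{\gamma_i}\ge k\}$. For $k\in[k_i/2,4k_i]$,
\begin{equation}\label{ringi}
-\log\mu(E_i(k))=8\tau_0Lk\,\big(1+O(k^{-c})\big).
\end{equation}
The upper bound is Lemma \ref{ramp} with $w=k_i^2$, together with Proposition \ref{rate}. The lower bound is \eqref{ring} with $N=\tau$, together with $\mu\le e^{CL}\bP$.

Let the floor $b$ equal $k_i$ on $\gamma_i$ and $-h$ on the rest of $\La_L$. By Lemma \ref{basic}(b), $\Delta_h\le\Delta(b)$. By FKG, $\Delta(b)$ is at most the sum of the costs of raising by one the floor on each ring and at each remaining site. In each of these terms we may drop part of the conditioning.

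For the ring $\gamma_I$, convexity in $k$ and \eqref{ringi} bound the cost by $8\tau_0L+CLk_I^{-c}$.

For $i<I$, the function $k\mapsto-\log\mu(E_i(k)\mid E_{i+1}(2k_i))$ is convex and nonnegative. By FKG and symmetry, $\mu(E_{i+1}(2k_i)\mid E_i(2k_i))\ge e^{-CL}$. So by \eqref{ringi} the value of this function at $2k_i$ is at most $CLk_i^{1-c}$. Its increment at $k_i$, which bounds the cost of $\gamma_i$, is therefore at most $CLk_i^{-c}$.

A site inside $\gamma_i$ costs at most $Ce^{-c(h+k_i)}$, and any site costs at most $Ce^{-ch}$, by Lemma \ref{basic}(a). Summing,
\[
\Delta_h\le8\tau_0L+CL\big(k_{i_0}^{-c}+k_{i_0}^2e^{-ch}\big).
\]
Choose $k_{i_0}\asymp\min(e^{ch/3},k_I)$.
\end{proof}

Combine Lemma \ref{wall} and \eqref{lowlev} with Propositions \ref{top} and \ref{upper}, and let $K\to\infty$. For every fixed $n\ge0$ we obtain
\begin{equation}\label{tail}
-o(L)\le\sum_{h>n}(\Delta_h-\cJ_h)\le Ce^{-cn}L+o(L).
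\end{equation}
It remains to treat finitely many levels.

\begin{lemma}\label{conv}
For fixed $h\ge1$, $\Delta_h/L$ converges as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $F=\{\phi_{\La_L}>-h\}$ and $\nu=\mu(\cdot\mid F)$. We first show that $\nu(\phi_x\le0)\to0$ as $\dist(x,\partial\La_L)\to\infty$, uniformly in $L$. The measures $\pi_j=\bP_{\La_j}(\cdot\mid\phi\ge0)$ increase with $j$, and by monotonicity it suffices to prove $\pi_j(\phi_0\le h)\to0$. If this fails, then $\pi_L(\phi_x\le h)\ge c$ for all $x$ and $L$. By FKG, each translate of $\La_{h+1}$ inside $\La_L$ then has boundary values at most $h$ with $\pi_L$-probability bounded below. Apply \eqref{chain} to these small boxes with $g=0$. It gives $-\log\mu(\phi\ge0)\ge cL^2$, contradicting \eqref{tail}.

Let $Z^\eta_F$ be the partition function restricted to the floor $\phi>-h$. A vertical shift shows that $\Delta_h=\log(Z^1_F/Z^0_F)$; call this number $\Delta^{(L)}$. In $\La_\ell$, let $T_\ell$ be the increase of $\log Z_F$ when one side is raised from $0$ to $1$ while the other three are at $1$. Raising the four sides in turn and using supermodularity, we get $\Delta^{(\ell)}\le4T_\ell$.

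Place $4L/(\ell+1)-O(1)$ translates of $\La_\ell$ along the four sides of $\La_L$, away from the corners, with consecutive ones separated by one line of sites. Let $X$ consist of the other sites of $\La_L$ that are adjacent to one of these boxes or to $\partial\La_L$. Fix a configuration outside the boxes with $\phi_X\ge1$, and raise the boundary condition from $0$ to $1$. By supermodularity the weight of each box is multiplied by at least $e^{T_\ell}$, and no other boundary bond loses weight. Hence
\[
\Delta^{(L)}\ge\Big(\frac{4L}{\ell+1}-O(1)\Big)T_\ell+\log\nu(\phi_X\ge1).
\]
We have $\nu(\phi_x\ge1)\ge\mu(\phi_x\ge1)\ge c$ for all $x\in\La_L$. By FKG and the first paragraph, the last term is at least $-\e_\ell L-C\ell$, where $\e_\ell\to0$ as $\ell\to\infty$. Thus $\liminf_L\Delta^{(L)}/L\ge\Delta^{(\ell)}/(\ell+1)-\e_\ell$. Take the upper limit in $\ell$; the common value is finite by Lemma \ref{wall}.
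\end{proof}

For fixed $h$ we also have $\cJ_h/L\to8\tau_0$. By Lemma \ref{conv} and \eqref{tail}, the upper and lower limits of $L^{-1}\sum_{h\ge1}(\Delta_h-\cJ_h)$ differ by at most $Ce^{-cn}$, for every $n$. So the limit exists. It is finite and nonnegative by \eqref{tail} with $n=0$. Calling it $8\kappa$, we obtain \eqref{m2}, and Theorem \ref{main} is proved. \qed

\end{document}
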